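\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\hthree}{{\mathbb H}^3}
\newcommand{\chat}{\widehat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Ep}{\operatorname{Ep}}
\renewcommand{\Re}{\operatorname{Re}}
\def\eproof{\hfill$\Box$\medskip}

\begin{document}

\title{\bf\Large Epstein surfaces, univalent maps, and the infimum of renormalized volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bridgeman, Brock and Bromberg proved that the renormalized volume of convex cocompact hyperbolic structures on a compact 3-manifold $N$ with incompressible boundary has infimum half the simplicial volume of the double of $N$. We give a shorter and more elementary proof. The renormalized volume is compared with the volume of the convex core by a single change of variables, and the area theorem for univalent maps shows where this change of variables is injective. The comparison needs no projective metric, bending lamination or thick-thin decomposition, and its exponent improves from $1/5$ to $1/4$.
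\end{abstract}

\section{Introduction}

A convex cocompact hyperbolic 3-manifold $M$ has two natural finite volumes: the volume $V_C(M)$ of its convex core $C(M)$, and its {\em renormalized volume} $V_R(M)$. When the boundary is incompressible, Storm \cite{Sto} found the infimum of the first over all deformations of $M$. The second is not visibly non-negative, but it is smooth, and its derivative is the {\em Schwarzian} quadratic differential $\phi_M$ on the conformal boundary $\partial_cM$ (see \cite{TT,KS}). Bridgeman, Brock and Bromberg \cite{BBB1} discovered that the two volumes are close when $\phi_M$ is small on average, and deduced that they have the same infimum.

This paper gives a direct proof of that comparison. Write $\|\phi_M\|_p$ for the $L^p$-norm of $\phi_M$ in the hyperbolic metric on $\partial_cM$, and $A=2\pi|\chi(\partial_cM)|$ for the area of this metric.

\begin{theorem}\label{compare}
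If $M$ is a convex cocompact hyperbolic 3-manifold with non-empty incompressible boundary, then for all $0<\epsilon\le\frac14$,
$$\tfrac29\|\phi_M\|_2^2\ \le\ V_C(M)-V_R(M)\ \le\ 12\,\epsilon A+37\,\epsilon^{-3}\|\phi_M\|_1 .$$
In particular, for a universal constant $c$,
$$0\le V_C(M)-V_R(M)\le c\,A\min(1,\|\phi_M\|_2)^{1/4},$$
and the two volumes agree exactly when $\partial C(M)$ is totally geodesic.
\end{theorem}

The last sentence contains \cite[Theorem 1.2]{BBB1}, where the exponent is $1/5$.

Let $CC(N)$ be the space of convex cocompact structures on the interior of a compact 3-manifold $N$, and let $\mathcal V_R(N)$ and $\mathcal V_C(N)$ be the infima of $V_R$ and $V_C$ on it. Let $V_S(DN)$ be the simplicial volume of the double of $N$, normalized to agree with volume on closed hyperbolic manifolds. Theorem \ref{compare} leads quickly to the main result of \cite{BBB1}.

\begin{cor}{(Bridgeman-Brock-Bromberg \cite{BBB1})}\label{main}
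Suppose $N$ is a compact hyperbolizable 3-manifold whose boundary is non-empty, incompressible and contains no tori. Then
$$\mathcal V_R(N)=\mathcal V_C(N)=\tfrac12V_S(DN).$$
The infimum of $V_R$ is attained in exactly two cases. If $N$ is acylindrical, the only minimizer is the structure whose convex core has totally geodesic boundary. If $N$ is homotopy equivalent to a closed surface, the minimizers are the Fuchsian structures.
\end{cor}

Several proofs of this result are known. The original one passes from $\phi_M$ to the volumes through the length of the bending lamination. It combines Anderson's bound on the projective metric, Thurston's parameterization of projective structures, a thick-thin decomposition, an extension of $W$-volume to non-smooth convex sets, and Schlenker's monotonicity and maximality theorems for $W$-volume. It then follows the Weil-Petersson gradient flow of $V_R$, which is studied further in \cite{BBB2}. Vargas Pallete \cite{VP} found the infimum independently, using geometric limits and Dehn filling. Mazzoli \cite{Maz} proved the stronger statement for the dual volume, using foliations by constant curvature surfaces, elliptic estimates and another gradient flow. Earlier, Schlenker \cite{Sch} and Bridgeman-Canary \cite{BC} had shown that $V_C-V_R$ lies between $0$ and a multiple of $A$. A lower bound by a multiple of $\|\phi_M\|_2^2$ also follows from their work together with \cite{BB}.

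We keep the outer strategy of \cite{BBB1}, which is to lower $V_R$ until $\phi_M$ is small and then compare with $V_C$. As there, the variational formula and Storm's theorem are quoted. We also borrow from \cite{BBB1} the idea that a domain looks nearly round from the center of a large ball on which the Schwarzian is small. The new part is the comparison, which uses none of the tools listed in the previous paragraph. The Epstein surfaces of the hyperbolic metric give a map $\partial_cM\times\R\to M$ with an explicit Jacobian. We show that the part $t\ge0$ covers $M\setminus C(M)$, and that a part $t>\tau(z)$ injects into $M\setminus C(M)$, where $\tau$ is small on average when $\phi_M$ is. Integrating the Jacobian over these two parts gives the two inequalities of Theorem \ref{compare}.

\paragraph{Outline.}
In Section 2.1 we compute the Jacobian. Section 2.2 contains the covering and injectivity statements, and Section 2.3 constructs $\tau$. In Section 3.1 we recall the definition of $V_R$, and in Section 3.2 we prove Theorem \ref{compare}. Section 3.3 deduces Corollary \ref{main}, with a minimization in the manner of Ekeland \cite{Eke} replacing the gradient flow.

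\section{Epstein surfaces and univalent maps}

All 3-manifolds are connected and oriented, and all Kleinian groups are non-elementary. Let $M=\hthree/\Gamma$ be as in Theorem \ref{compare}. Let $\Lambda$ be the limit set of $\Gamma$, let $H(\Lambda)$ be its convex hull, and put $\Omega=\chat\setminus\Lambda$ and $X=\partial_cM=\Omega/\Gamma$. We write $\rho$ for the hyperbolic metric on $\Omega$ or $X$, and $dA$ for its area element.

By incompressibility, the component $\Omega_z$ of $\Omega$ containing a point $z$ is simply connected. So we may move the whole picture by a M\"obius transformation until $z=\infty$ and $\Omega_z$ is the image of the unit disk $\Delta$ under a univalent map
$$F(\xi)=\frac1\xi+b_1\xi+b_2\xi^2+\cdots .$$
We call this {\em normalizing at $z$}. The map $F$ is unique up to replacing it by $e^{i\theta}F(e^{i\theta}\xi)$. The differential $\phi_M$ is induced by the Schwarzian derivative $SF=(F''/F')'-\frac12(F''/F')^2$, so its pointwise norm $q=|\phi_M|/\rho^2$ satisfies
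\begin{equation}\label{q}
q(F(\xi))=\tfrac14(1-|\xi|^2)^2|SF(\xi)|,\qquad q(z)=\tfrac32|b_1| .
\end{equation}

We use two classical facts about such maps (see \cite[Chapter 2]{Dur}). The {\em area theorem} states that $\sum n|b_n|^2\le1$, which gives the Kraus-Nehari bound $q\le\frac32$. {\em Bieberbach's theorem} implies that every value omitted by $F$ has modulus at most $2$.

\subsection{The Epstein map}

The visual metric from the point $x=(w,h)$ of upper half-space is the round metric $\rho_x(\zeta)=2h/(h^2+|\zeta-w|^2)$ on $\chat$. Define a $\Gamma$-invariant function on $\hthree\times\Omega$ by
$$\beta(x,\zeta)=\log\big(\rho_x(\zeta)/\rho(\zeta)\big).$$
After normalizing at $z$ we have
\begin{equation}\label{beta}
e^{\beta(x,F(\xi))}=\frac{h\,(1-|\xi|^2)\,|F'(\xi)|}{h^2+|F(\xi)-w|^2}.
\end{equation}
Multiplying the numerator and denominator by $|\xi|^2$ and expanding gives
\begin{equation}\label{taylor}
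\beta(x,F(\xi))=\log h+2\Re(w\xi)-(1+h^2)|\xi|^2+\Re\big((w^2-3b_1)\xi^2\big)+O(|\xi|^3).
\end{equation}
Hence for each $t\in\R$ there is exactly one $x$ such that $z$ is a critical point of $\beta(x,\cdot)$ with critical value $t$, namely $x=(0,e^t)$. Call this point $\Ep(z,t)$. The surface $\Ep(\cdot,t)$ is the envelope of the horospheres $\beta(\cdot,z)=t$, that is, the {\em Epstein surface} of $e^t\rho$. The map $\Ep$ is equivariant, and we also write $\Ep$ for its quotient $X\times\R\to M$.

\begin{lemma}{(Epstein \cite{Eps})}\label{jacobian}
The map $\Ep$ is smooth, and the curves $\Ep(z,\cdot)$ are unit speed geodesics normal to the surfaces $\Ep(\cdot,t)$. These surfaces have area element $|J|\,dA$, where
$$J(z,t)=\cosh^2t-q(z)^2e^{-2t}.$$
In particular the volume element of $\hthree$ pulls back to $|J|\,dt\,dA$.
\end{lemma}

{\bf Proof:} Normalize at $z$. The point $(w,h)=\Ep(F(\xi),t)$ is defined by $\beta=t$ and $\partial\beta/\partial\xi=0$. By \eqref{taylor}, the linearization of these equations at $\xi=w=0$, $h=e^t$ is
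$$dh/h=dt,\qquad dw=3b_1\,d\xi+(1+h^2)\,d\bar\xi .$$
With the implicit function theorem, this proves the first sentence. The metric on $\Omega$ at $z$ is $2|d\xi|$ and the horizontal metric in $\hthree$ is $|dw|/h$. So area is multiplied by the absolute value of $\big((1+h^2)^2-9|b_1|^2\big)/(4h^2)=J$. \eproof

\subsection{The complement of the convex hull}

By an {\em $x$-hemisphere} we mean a closed hemisphere of the round metric $\rho_x$. Placing $x$ at the center of the Klein model shows that $x\notin H(\Lambda)$ if and only if $\Omega$ contains an $x$-hemisphere. The first lemma is a contact argument of the kind used for the Alexandrov and Heintze-Karcher inequalities.

\begin{lemma}\label{onto}
Every $x\in\hthree\setminus H(\Lambda)$ has the form $\Ep(z,t)$ with $t\ge0$ and $J(z,t)\ge0$.
\end{lemma}

{\bf Proof:} Let $z_0$ be the center of an $x$-hemisphere in $\Omega$. The hyperbolic metric on the interior of this hemisphere agrees with $\rho_x$ at $z_0$, so $\beta(x,z_0)\ge0$ by the Schwarz lemma. Since $\rho/\rho_x$ tends to infinity at the boundary of $\Omega_{z_0}$, the function $\beta(x,\cdot)$ attains a maximum $t\ge0$ on $\Omega_{z_0}$, say at $z$. Then $x=\Ep(z,t)$. At a maximum the quadratic term of \eqref{taylor} is non-positive, so $3|b_1|\le1+h^2$, which says that $J(z,t)\ge0$. \eproof

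Call a pair $(z,t)$ {\em good} if, after normalizing at $z$, there are $0<r<1$ and $\kappa\ge0$ with
$$e^t>\frac1r+\kappa\qquad\mbox{and}\qquad\Big|F(\xi)-\frac1\xi\Big|\le\kappa|\xi|\quad\mbox{for }|\xi|\le r.$$

\begin{lemma}\label{into}
On the set of good pairs, $\Ep$ is injective and takes values outside $H(\Lambda)$.
\end{lemma}

{\bf Proof:} Let $(z,t)$ be good and normalize at $z$, so that $x=\Ep(z,t)=(0,h)$ with $h=e^t$. The $x$-hemisphere $\{|\zeta|\ge h\}\cup\{\infty\}$ contains $F(0)$ and misses the image of the circle $|\xi|=r$. It therefore lies in $\Omega_z$, and $x\notin H(\Lambda)$.

We claim that $z$ is the unique maximum of $\beta(x,\cdot)$ on $\Omega_z$. By the area theorem and the Cauchy-Schwarz inequality,
$$|F'(\xi)+\xi^{-2}|\le\sum n|b_n||\xi|^{n-1}\le\Big(\sum n|\xi|^{2n-2}\Big)^{1/2}=\frac1{1-|\xi|^2}.$$
This gives the first inequality, due to L\"owner, in
$$(1-|\xi|^2)|F'(\xi)|\ \le\ |\xi|^{-2}\ <\ h^2+|F(\xi)|^2\qquad(0<|\xi|<1).$$
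The second holds for $|\xi|>r$ because $h>1/r$. It holds for $|\xi|\le r$ because there $|F(\xi)|^2\ge|\xi|^{-2}-2\kappa$, while $h^2>2\kappa$. Now \eqref{beta} shows that $\beta(x,F(\xi))<t$ for $\xi\ne0$, as claimed.

Suppose that $x=\Ep(z',t')$ for a second good pair. Any two $x$-hemispheres meet, so $\Omega_{z'}=\Omega_z$. The claim then gives $z'=z$, and $t'=\beta(x,z)=t$. \eproof

\subsection{Schwarzian bounds}

It remains to see that most pairs with $t>0$ are good when $\phi_M$ is small.

\begin{lemma}\label{ode}
If $0<r<1$ and $|SF|\le\delta$ on the disk $|\xi|\le r$, then $|F(\xi)-1/\xi|\le3\min(\delta,1)\,|\xi|$ on that disk.
\end{lemma}

{\bf Proof:} The function $F-1/\xi$ is holomorphic on $\Delta$ and vanishes at $0$. By Bieberbach's theorem its limit values at the unit circle have modulus at most $3$. The Schwarz lemma then settles the case $\delta\ge1$.

Let $\delta<1$, and let $v=(-\xi^2F')^{-1/2}$ with $v(0)=1$. The function $y=\xi v$ satisfies the standard equation $y''=-\frac12(SF)\,y$, with $y(0)=0$ and $y'(0)=1$. Let $k$ be the maximum of $|v|$ on $|\xi|\le r$. On this disk $|y''|\le\frac12\delta k|\xi|$, and integrating twice along a radius gives $|v-1|\le\delta k|\xi|^2/12$. Hence $k\le\frac{12}{11}$ and $|v-1|\le\delta|\xi|^2/11\le\frac1{11}$. It follows that
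$$|F'+\xi^{-2}|=|\xi|^{-2}\,|1-v^{-2}|\le3\,|\xi|^{-2}\,|v-1|\le\delta,$$
and one more integration finishes the proof. \eproof

\begin{prop}\label{tau}
For each $0<\epsilon\le\frac14$ there is a continuous function $\tau\colon X\to[0,\log5]$ such that $(z,t)$ is good whenever $t>\tau(z)$, and
$$\int_X(e^\tau-1)\,dA\le4\epsilon A+12\,\epsilon^{-3}\|\phi_M\|_1 .$$
\end{prop}

{\bf Proof:} Normalize at $z$, and let $m(z)$ be the mean of $q\circ F$ over the circle $|\xi|=1-\epsilon$. This is the mean of $q$ over the endpoints of the geodesics of a fixed length issuing from $z$. As the geodesic flow of $X$ preserves Liouville measure,
$$\int_Xm\,dA=\int_Xq\,dA=\|\phi_M\|_1 .$$
By \eqref{q}, the mean of $|SF|$ over the same circle is at most $4\epsilon^{-2}m(z)$. Cauchy's formula then gives $|SF|\le\delta(z):=4\epsilon^{-3}m(z)$ on the disk of radius $r=1-2\epsilon$. By Lemma \ref{ode} we may take
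$$e^{\tau(z)}=\frac1r+3\min(\delta(z),1).$$
Both bounds on $\tau$ follow from $1\le1/r\le1+4\epsilon\le2$. \eproof

\section{Renormalized volume}

\subsection{The $W$-volume}

We recall the definition of $V_R$ from \cite{KS,Sch}, in the normalization of \cite{BBB1}. For large $T$, the surface $\Ep(X\times\{T\})$ is embedded and bounds a compact convex submanifold $K_T\supset C(M)$, and $\Ep$ maps $X\times(T,\infty)$ diffeomorphically onto $M\setminus K_T$. If $H$ is the average of the principal curvatures of $\partial K_T$, one sets
$$W(K_T)=\vol(K_T)-\frac12\int_{\partial K_T}H\,da,\qquad V_R(M)=W(K_T)+\pi T\chi(X).$$
The result does not depend on $T$. We fix a large $T>\log5$.

\begin{lemma}\label{difference}
We have
$$V_C(M)-V_R(M)=\frac12\|\phi_M\|_2^2+\int_X\int_0^TJ\,dt\,dA-\vol\big(K_T\setminus C(M)\big).$$
\end{lemma}

{\bf Proof:} By Lemma \ref{jacobian}, $\area(\partial K_T)=A\cosh^2T-e^{-2T}\|\phi_M\|_2^2$. The derivative of this area with respect to $T$ is $2\int H\,da$, and $\pi\chi(X)=-A/2$. Therefore
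$$\vol(K_T)-V_R(M)=A\Big(\frac{\sinh2T}4+\frac T2\Big)+\frac{e^{-2T}}2\|\phi_M\|_2^2
=\int_X\int_0^TJ\,dt\,dA+\frac12\|\phi_M\|_2^2 .$$
Now subtract $\vol(K_T\setminus C(M))$ from both sides. \eproof

\subsection{Comparison with the convex core}

For a Borel set $P\subset X\times\R$, the change of variables formula gives $\vol(\Ep(P))\le\int_P|J|\,dt\,dA$, with equality if $\Ep$ is injective on $P$. We apply it twice.

\medskip
{\bf Proof of Theorem \ref{compare}:} By Lemma \ref{onto}, $K_T\setminus C(M)$ lies in the image of $\{0\le t\le T,\ J\ge0\}$. So Lemma \ref{difference} gives
$$V_C(M)-V_R(M)\ge\frac12\|\phi_M\|_2^2+\int_X\int_0^T\min(J,0)\,dt\,dA .$$
For $t\ge0$ we have $\cosh^2t\ge1\ge\frac49q^2e^{-2t}$, and hence $J\ge-\frac59q^2e^{-2t}$. The integral is thus at least $-\frac5{18}\|\phi_M\|_2^2$, which proves the lower bound.

For the upper bound take $\tau$ from Proposition \ref{tau}. By Lemma \ref{into} and equivariance, $\Ep$ maps $\{t>\tau(z)\}\subset X\times\R$ injectively into $M\setminus C(M)$. The part $t>T$ already fills $M\setminus K_T$, so the part $\tau(z)<t\le T$ maps into $K_T\setminus C(M)$. Hence $\vol(K_T\setminus C(M))\ge\int_X\int_\tau^TJ\,dt\,dA$, and Lemma \ref{difference} gives
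$$V_C(M)-V_R(M)\le\frac12\|\phi_M\|_2^2+\int_X\int_0^{\tau}J\,dt\,dA\le\frac34\|\phi_M\|_1+3\int_X(e^\tau-1)\,dA .$$
In the last step we used $q\le\frac32$, $J\le e^{2t}$ and $e^\tau\le5$. Proposition \ref{tau} now gives the upper bound.

The two bounds show that $V_C(M)=V_R(M)$ exactly when $\phi_M=0$ (let $\epsilon\to0$). This means that every component of $\Omega$ is a round disk, or equivalently that $\partial C(M)$ is totally geodesic. If $\phi_M\ne0$, put $\sigma=\min(1,\|\phi_M\|_2)$. The bound $q\le\frac32$ and the Cauchy-Schwarz inequality give $\|\phi_M\|_1\le\frac32A\sigma$, since $A\ge1$. Choosing $\epsilon=\frac14\sigma^{1/4}$ yields the bound $cA\sigma^{1/4}$. \eproof

\subsection{The infimum of $V_R$}

Let $N$ be as in Corollary \ref{main}. By the Ahlfors-Bers theory, $M\mapsto\partial_cM$ identifies $CC(N)$ with the Teichm\"uller space $\Teich(\partial N)$ (see \cite[Chapter 5]{Mar}). Let $d$ be the Teichm\"uller distance, maximized over the components of $\partial N$. Its closed balls are compact. We quote two results.

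\begin{theorem}{(Krasnov-Schlenker \cite{KS}; see also \cite{TT})}\label{variation}
The function $V_R$ is smooth on $\Teich(\partial N)$, and its derivative at $M$ in the direction of a Beltrami differential $\mu$ is $\Re\int_{\partial_cM}\mu\,\phi_M$.
\end{theorem}

Other conventions multiply this formula by a non-zero constant, which would not affect the argument.

\begin{theorem}{(Storm \cite{Sto})}\label{storm}
$\mathcal V_C(N)=\frac12V_S(DN)$.
\end{theorem}

{\bf Proof of Corollary \ref{main}:} Theorem \ref{compare} shows that $-cA\le\mathcal V_R(N)\le\mathcal V_C(N)$. Fix $M_0\in CC(N)$ and $0<\epsilon\le\frac14$. The continuous function $V_R+\epsilon^4d(M_0,\cdot)$ is proper and bounded below, so it has a minimum at some $M$. Clearly $V_R(M)\le V_R(M_0)$.

Let $\mu=-\overline{\phi_M}/|\phi_M|$ where $\phi_M\neq0$, and $\mu=0$ elsewhere. For small $s>0$, let $M^s$ be the deformation of $M$ with Beltrami coefficient $s\mu$. Then $d(M,M^s)\le\tanh^{-1}s$, so by minimality
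$$V_R(M^s)-V_R(M)\ge-\epsilon^4\tanh^{-1}s .$$
Dividing by $s$ and letting $s\to0$, Theorem \ref{variation} gives $\|\phi_M\|_1\le\epsilon^4$. Hence, by Theorem \ref{compare},
$$\mathcal V_C(N)\le V_C(M)\le V_R(M)+(12A+37)\epsilon\le V_R(M_0)+(12A+37)\epsilon .$$
As $\epsilon$ and $M_0$ are arbitrary, $\mathcal V_R(N)=\mathcal V_C(N)$. Theorem \ref{storm} identifies the common value.

It remains to find the minimizers. A minimizer $M$ has $\phi_M=0$ by Theorem \ref{variation}, so $\partial C(M)$ is totally geodesic. Conversely, suppose that $\partial C(M)$ is totally geodesic, so that $V_R(M)=V_C(M)$. If $C(M)$ is two-dimensional, then $M$ is Fuchsian (that is, $\Lambda$ is a round circle) and $V_C(M)=0$. Otherwise the double of $C(M)$ is a hyperbolic structure on $DN$, and $V_C(M)=\frac12V_S(DN)$. In both cases $V_C(M)=\mathcal V_C(N)$, so $M$ minimizes $V_R$.

Structures of the first kind exist exactly when $N$ is an interval bundle over a closed surface, or equivalently is homotopy equivalent to a closed surface \cite[Chapter 10]{Hem}. By Thurston's hyperbolization theorem and Mostow rigidity, a structure of the second kind exists exactly when $N$ is acylindrical, and it is then unique (see \cite[Section 2]{Sto}). \eproof

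\end{document}
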